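\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title[A closedness theorem in arbitrary characteristic]
{A closedness theorem over Henselian valued fields with separable completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Nowak's closedness theorem to Henselian valued fields $K$ of any characteristic and rank, including imperfect fields. Let $R$ be the valuation ring of $K$ and $E$ its perfect hull. We show that the projection $K^n\times R^m\to K^n$ maps the $K$-points of every closed existential set over $E$ onto a closed set if and only if the completion of $K$ is separable over $K$. In equicharacteristic zero, all sets definable in the language of Denef--Pas are existential in our sense. In finite rank the result holds for all closed sets definable in the valued field $E$, with a H\"older estimate which yields a \L{}ojasiewicz inequality. For sets known to be closed only over $K$, we prove the theorem when they are defined without quantifiers and parameters, and when they are parametrized by varieties of dimension at most four.
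\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a Henselian, non-trivially valued field with valuation $v$, value group $\Gamma$, valuation ring $R$ and residue field $\Bbbk$. We put no restriction on its characteristic or rank. Following \cite{GGM}, we call $K$ \emph{admissible} if its completion $\widehat K$ is separable over $K$. This is so when $K$ is perfect, in particular in characteristic zero. It is also so when $K$ is complete, for instance for the field $\Bbbk((t))$ and for the Hahn fields $\Bbbk((t^\Gamma))$ over any field $\Bbbk$.

The closedness theorem of Nowak \cite[Theorem~3.1]{N1} says that the projection
$$ \pi:K^n\times R^m\longrightarrow K^n $$
sends closed definable sets to closed sets when $K$ has rank one and equicharacteristic zero. It replaces local compactness in many geometric arguments. Nowak later treated arbitrary rank \cite{N2} and Hensel minimal structures with algebraic leading term sort \cite{N3}. Acosta L\'opez \cite{Ac} added mixed characteristic, and his proof also covers algebraically closed valued fields. Over general fields of positive characteristic, the closest result is the closed image theorem of Moret-Bailly \cite[Proposition~4.2]{MB}, which extends the work of Greenberg \cite{Gr}. It gives the closedness theorem for \emph{Zariski} closed sets over every admissible field.

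Our main result (Theorem~\ref{main}) is a common generalization of the theorems of \cite{N1,N2} and of this last statement. It holds over every admissible field, and over no other Henselian field. It concerns the $K$-points of closed existential sets over a perfect algebraic extension $E$ of $K$. In the description of such a set, the quantifiers over the field are existential but may be unbounded, the quantifiers over the value group are arbitrary, and the conditions on angular components need not be definable. In finite rank we allow all sets definable in the valued field $E$ and obtain a H\"older estimate (Theorem~\ref{holder}).

We also treat sets which are known to be closed only over the imperfect field $K$. The closedness theorem holds for them if they are defined without quantifiers and parameters (Corollary~\ref{frob}), or if they are parametrized by varieties of dimension at most four (Theorem~\ref{four}). The latter result needs resolution of singularities only in dimension three.

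\begin{remark}
One would like to have the closedness theorem for all closed definable sets over every admissible field of rank one, with quantifiers ranging over $K$ itself. We do not prove this. For existential sets, Theorem~\ref{four} reduces it to embedded local uniformization. A similar obstacle occurs in the existential theory of imperfect fields \cite{ADF,KK2}. Recent announcements on resolution in positive characteristic are discussed in \cite{Rep}; we do not use them.
\end{remark}

Quantifier elimination and cell decomposition, on which \cite{N1} rests, are not available here. Instead, we take a point of the given set in an ultrapower and lift its standard part, as Moret-Bailly \cite{MB} does. For a Zariski closed set the lifted point obviously stays in the set, and our task is to prove this for other closed sets. We use Kuhlmann's theory of tame fields \cite{Ku2} and his method of replacing a place by an Abhyankar place \cite{Ku1}. In finite rank we also use the observation of Jahnke--Kartas \cite{JK} that a coarsening of an ultrapower of a perfect field is tame. Rescaling arguments related to ours appear in \cite{AF}.

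The paper is organized as follows. Section~2 defines existential sets and states the results that we quote. Section~3 contains the theorems and their direct corollaries. In Section~4 we lift standard parts, and in Section~5 we prove a monomial substitute for the fiber shrinking of \cite{N1}. Sections~6 and~7 give the proofs of the theorems. Section~8 is devoted to the \L{}ojasiewicz inequality. Section~9 exhibits imperfect fields over which the closedness theorem holds without any restriction.

\section{Existential sets, tame fields and monomialization}

``Definable'' means definable with parameters, and a bar over a set denotes its closure in the valuation topology. The value of a tuple is the least value of its coordinates.

Let $F$ be a non-trivially valued field with valuation ring $R_F$ and value group $\Gamma_F$. An \emph{angular map} is a homomorphism $\chi$ from $F^\times$ onto an abelian group, with open kernel, such that $\chi(R_F^\times)=\chi(F^\times)$. We put $\chi(0)=0$, a new symbol. The trivial homomorphism and every angular component map are angular maps. A subset of $F^s$ is \emph{basic} if it has the form
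\begin{equation}\label{basic}
\{z:\ (v(f_i(z)))_{i\le r}\in P,\ \ (\chi(f_i(z)))_{i\le r}\in Q\}.
\end{equation}
Here $f_1,\dots,f_r$ are polynomials over $F$, the set $P\subset(\Gamma_F\cup\{\infty\})^r$ is definable in the ordered group $\Gamma_F$, $\chi$ is an angular map, and $Q$ is an \emph{arbitrary} set. We always include the coordinates among the $f_i$.

A set is \emph{existential over $F$} if it is a finite union of coordinate projections of basic sets. It has \emph{width at most $d$} if each of these basic sets can be taken inside an algebraic set of dimension at most $d$.

An existential formula of the language of valued fields defines an existential set. If $F$ is Henselian of equicharacteristic zero, then by Pas \cite[Theorem~4.1]{Pa} every set definable in the language of Denef--Pas is a finite union of basic sets. Here the value group carries the language of ordered groups and the residue field carries any expansion of the language of rings.

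We need one fact about ordered abelian groups.

\begin{lemma}\label{oag}
Let $G$ be an ordered abelian group and $I=[-\gamma,\gamma]\subset G$. Every decreasing definable family of sets $Y_\rho\subset I^r$, $\rho\in G$, is constant for large $\rho$.
\end{lemma}

\begin{proof}
The case $r=1$ is \cite[Proposition~3.6]{Ac}; see also \cite[Lemma~4.1]{N3}. Let $r>1$, and let $Y_\rho(\delta)\subset I^{r-1}$ be the fiber over $\delta\in I$. The sets
$$ S_\rho=\{\delta\in I:\ Y_{\rho'}(\delta)\ne Y_\rho(\delta)\text{ for some }\rho'>\rho\} $$
form a decreasing definable family. Their intersection is empty by induction. By the case $r=1$, some $S_\rho$ is empty.
\end{proof}

A valued field $(L,w)$, with value group $wL$ and residue field $Lw$, is \emph{tame} if it is Henselian and defectless, $Lw$ is perfect, and $wL$ is $p$-divisible in case $Lw$ has characteristic $p>0$. Tame fields form an elementary class, which contains all Henselian fields of residue characteristic zero. The following statements are \cite[Lemma~3.7 and Theorem~7.1]{Ku2}.

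\begin{theorem}\label{tame}
Let $(L,w)$ be a tame field.

\textup{(a)} If $L_0\subset L$ is relatively algebraically closed and $Lw/L_0w$ is algebraic, then $L_0$ is tame and $wL/wL_0$ is torsion-free.

\textup{(b)} Let $L'$ be an $|L|^+$-saturated tame field and $L_0$ a common defectless valued subfield of $L$ and $L'$. Suppose that $wL/wL_0$ is torsion-free and $Lw/L_0w$ is separable. Then every pair of embeddings $wL\to wL'$ over $wL_0$ and $Lw\to L'w$ over $L_0w$ is induced by an embedding of valued fields $L\to L'$ over $L_0$.
\end{theorem}

By (b), a tame field is existentially closed in each of its tame immediate extensions.

Let $k'/k$ be a finitely generated field extension and $w$ a valuation of $k'$ that is trivial on $k$. We call $w$ \emph{monomializable over $k$} if the following holds. For every finite set $Z$ of non-zero elements of the valuation ring, there are a regular local ring $A\subset k'$, essentially of finite type over $k$ and dominated by the valuation ring, and a regular system of parameters of $A$, such that each element of $Z$ is a unit of $A$ times a monomial in the parameters.

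\begin{theorem}\label{mono}
The valuation $w$ is monomializable over $k$ in each of the following cases:

\textup{(a)} its residue field is $k$ and its rational rank equals $\operatorname{trdeg}(k'/k)$;

\textup{(b)} $\operatorname{trdeg}(k'/k)\le3$.
\end{theorem}

Part (a) is a case of the theorem of Knaf--Kuhlmann on Abhyankar places \cite[Theorem~1.1]{KK}. Part (b) follows from resolution of singularities in dimension at most three \cite[Theorem~1.1]{CP}, together with embedded resolution of subschemes of dimension at most two in regular excellent schemes \cite{CJS}.

\section{Closedness theorem}

From now on, $E$ is a perfect algebraic extension of $K$, equipped with the unique extension of $v$. The main example is the perfect hull of $K$, which is $K$ itself when $K$ is perfect. Note that $\Gamma$ is cofinal in $\Gamma_E$. For $B\subset E^n\times R_E^m$ we write $B(K)=B\cap K^{n+m}$.

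\begin{theorem}[Closedness theorem]\label{main}
The following conditions are equivalent.

\textup{(1)} The field $K$ is admissible.

\textup{(2)} For all $n,m$ and every set $B\subset E^n\times R_E^m$ that is existential over $E$, the closure of $\pi(B(K))$ in $K^n$ is contained in $\pi(\overline B(K))$. In particular, $\pi(B(K))$ is closed whenever $B$ is closed.

\textup{(3)} For all $n,m$ and every algebraic set $V\subset K^{n+m}$, the set $\pi(V\cap(K^n\times R^m))$ is closed.
\end{theorem}

In equicharacteristic zero and for $E=K$, condition (2) contains the closedness theorems of \cite{N1,N2}. In general $\pi(B(K))$ is smaller than $\pi(B)\cap K^n$, as the set $\{x=y^p\}$ shows.

An element $\varpi\in K^\times$ is \emph{topologically nilpotent} if its powers tend to $0$. Such an element exists whenever $v$ has finite rank.

\begin{theorem}\label{holder}
Suppose that $K$ is admissible and has a topologically nilpotent element $\varpi$. Let $B\subset E^n\times R_E^m$ be definable in the valued field $E$, and let $a\in K^n$. Then there is an integer $N\ge1$ with the following property. If $\gamma\in\Gamma$, $\gamma\ge v(\varpi)$ and
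$$ (x,y)\in B(K),\qquad v(x-a)>N\gamma, $$
then there is a point $(a,y')\in\overline B(K)$ with $v(y-y')>\gamma$. In particular, $\pi(B(K))$ is closed whenever $B$ is closed.
\end{theorem}

The next theorem makes no reference to $E$.

\begin{theorem}\label{four}
Suppose that $K$ is admissible, and let $B\subset K^n\times R^m$ be existential over $K$, of width at most $d$. If $d\le4$, then
$$ \overline{\pi(B)}=\pi(\overline B). $$
The same holds for any $d$ such that, in the characteristic of $K$, all valuations of function fields of transcendence degree less than $d$ are monomializable.
\end{theorem}

We draw three corollaries. Sets in $K^n\times\mathbb P^m(K)$ are described in the $m+1$ standard charts $K^n\times R^m$, which are open and closed.

\begin{corollary}\label{proj}
Let $K$ be admissible and $B\subset K^n\times\mathbb P^m(K)$ be closed and existential over $K$. If $K$ is perfect or $B$ has width at most four, then the image of $B$ in $K^n$ is closed. \qed
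\end{corollary}

\begin{corollary}[Descent property]
Let $K$ be admissible, $\sigma:Y\to\mathbb A^n$ a blow-up, and $g:Y(K)\to K$ a continuous function which is constant on the fibers of $\sigma$. Suppose that the graph of $g$ is existential over $K$, and that $K$ is perfect or this graph has width at most four. Then the function $f$ induced by $g$ on $\sigma(Y(K))$ is continuous.
\end{corollary}

\begin{proof}
For every ball $U\subset K$, the set $f^{-1}(K\setminus U)=\sigma(g^{-1}(K\setminus U))$ is closed by Corollary~\ref{proj}.
\end{proof}

Suppose now that $K$ has characteristic $p>0$. Let $B\subset K^n\times R^m$ be defined by an existential formula $\phi(x,y,e)$ of the language of valued fields, which has parameters $e$ and includes the condition $y\in R^m$. For a power $q$ of $p$, let $B^{(q)}$ be the set defined over $K$ by $\phi(x,y,e^q)$.

\begin{corollary}\label{frob}
Let $K$ be admissible and $a\in\overline{\pi(B)}$. Then there are a point $b\in K^n\times R^m$ and a power $q$ of $p$ such that $\pi(b)=a$ and $b^q\in\overline{B^{(q)}}$.

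Consequently, every closed subset of $K^n\times R^m$ that is defined without quantifiers and parameters has closed projection.
\end{corollary}

\begin{proof}
Condition (3) of Theorem~\ref{main} is a scheme of first order sentences, and for fixed $q$ the conclusion is first order. So we may assume that $K$ is $\aleph_1$-saturated. Countable subsets of $\Gamma$ are then bounded, so closure commutes with countable unions.

Let $E=\bigcup_qK^{1/q}$. Theorem~\ref{main} gives a point $b\in K^n\times R^m$ over $a$ in the closure of $\phi(E,e)=\bigcup_q\phi(K^{1/q},e)$. Hence $b$ lies in the closure of one of the sets $\phi(K^{1/q},e)$. The isomorphism $K^{1/q}\to K$, $z\mapsto z^q$, gives $b^q\in\overline{B^{(q)}}$.

If there are no parameters and $B$ is closed, this says that $b^q\in B$. If moreover $\phi$ has no quantifiers, then $b\in B$, because $z\mapsto z^q$ is an embedding of the valued field $K$ into itself.
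\end{proof}

\section{Lifting standard parts}

Let $F$ be $K$ or $E$. A star denotes ultrapowers with respect to one fixed ultrafilter; we apply it to fields, maps and arbitrary subsets. Let $\Delta$ be a proper convex subgroup of $\Gamma_E^*$ containing $\Gamma_E$. Let $w$ be the coarsening of $v$ on $E^*$ with value group $\Gamma_E^*/\Delta$. Then $(F^*,w)$ is Henselian and $w$ is trivial on $F$. The field $E^*$ is perfect.

We write $\OO_F$ and $\mm_F$ for the valuation ring and the maximal ideal of $(F^*,w)$, and drop the index when no confusion can arise. For tuples, $b\equiv c$ means that all coordinates of $b-c$ lie in $\mm$.

The following lemma is the only place where admissibility is used; compare \cite{MB}.

\begin{lemma}\label{lift}
Let $K$ be admissible. Then $\OO_K/\mm_K$ is separable over $K$. For every $y\in\OO_K^m$ there is a point $y'\in\OO_K^m$ such that $y'\equiv y$ and $w$ is trivial on $K(y')$.
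\end{lemma}

\begin{proof}
For the first assertion we may suppose that $K$ has characteristic $p>0$. Let $b_1,\dots,b_r\in K$ be linearly independent over $K^p$. By admissibility, they are linearly independent over the complete field $\widehat K^p$. A Hausdorff topological vector space of finite dimension over a complete, non-trivially valued field carries the product topology \cite[Chap.~VI, \S5, no.~2]{Bo}. Hence there is a $\gamma\in\Gamma$ such that
$$ v\Big(\sum_ib_iz_i^p\Big)\le\gamma+p\,v(z)\qquad\text{for all }z\in K^r\setminus\{0\}. $$
The inequality persists in $K^*$, and $\gamma\in\Delta$. So the residues of the $b_i$ are linearly independent over the $p$-th powers of $\OO_K/\mm_K$. This proves separability.

Let $\bar y$ be the residue of $y$. The field $K(\bar y)$ is finite and separable over a purely transcendental extension of $K$. Lift a separating transcendence basis arbitrarily, and then lift a primitive element by Hensel's lemma. This gives a $K$-embedding $K(\bar y)\to\OO_K$ that is a section of the residue map. Take for $y'$ the image of $\bar y$.
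\end{proof}

A \emph{coefficient field} is a subfield of $\OO$ that maps onto $\OO/\mm$.

\begin{lemma}\label{coeff}
Every subfield of $\OO_E$ is contained in a coefficient field.
\end{lemma}

\begin{proof}
Let $k$ be a maximal subfield of $\OO_E$ containing the given one. It is perfect, since its perfect hull lies in $\OO_E$. The residue field is algebraic over $k$, since otherwise we could adjoin a lift of a transcendental element. It is therefore separable algebraic over $k$, and Hensel's lemma and maximality show that it equals $k$.
\end{proof}

\section{Monomial shrinking for existential sets}

In this section and the next, the ultrafilter lives on the set $\Gamma$ and contains all its final segments, and $\Delta$ is the convex hull of $\Gamma$ in $\Gamma_E^*$. Thus $\mm$ consists of the elements whose value exceeds every element of $\Gamma$.

Let $k$ be a field with $F\subset k\subset\OO=\OO_F$ such that $\OO/\mm$ is separable over $k$. Let $(\Omega,w)$ be an immediate extension of $(F^*,w)$, with maximal ideal $\mm_\Omega$.

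\begin{lemma}\label{eval}
Let $A\subset\Omega$ be a regular local ring, essentially of finite type over $k$ and dominated by the valuation ring of $w$. Let $\tau=(\tau_1,\dots,\tau_l)$ be a regular system of parameters. Then there are $k$-homomorphisms $\psi_t:A\to\OO$, $t\in\mm^l$, which preserve residues and satisfy
$$ \psi_t(\tau)=t,\qquad \psi_t(h)-\psi_0(h)\in t_1\OO+\dots+t_l\OO\quad(h\in A). $$
\end{lemma}

\begin{proof}
The residue field of $A$ is finitely generated and separable over $k$. Choose a tuple $\theta$ in $A$ lifting a separating transcendence basis. Then $k(\theta)\subset A$. Consider the local homomorphism
$$ A_0:=k(\theta)[T_1,\dots,T_l]_{(T_1,\dots,T_l)}\longrightarrow A,\qquad T\mapsto\tau. $$
It is unramified, and it is flat because both rings are regular of dimension $l$. So $A$ is a localization of an \'etale $A_0$-algebra.

Fix a tuple $\theta'$ in $\OO$ with the same residue as $\theta$, and map $A_0$ to $\OO$ by $\theta\mapsto\theta'$, $T\mapsto t$. Since $\OO$ is Henselian, this map has a unique extension $\psi_t$ to $A$ that preserves residues. The same uniqueness holds over the ring $\OO/(t_1,\dots,t_l)$, which gives the last assertion.
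\end{proof}

The next lemma moves a point of a basic set, inside that set, towards a lift of its standard part.

\begin{lemma}[Monomial shrinking]\label{shrink}
Let $C\subset F^s$ be the basic set \eqref{basic}, and let $B$ be its projection to the first $\nu$ coordinates. Let $z\in C^*$, and suppose that $b=(z_1,\dots,z_\nu)\in\OO^\nu$. Assume that there are a finitely generated extension $k'\subset\Omega$ of $k$, on which $w$ is monomializable over $k$, and a point $z'\in(k')^s$ such that
\begin{equation}\label{same}
f_i(z')\in f_i(z)(1+\mm_\Omega),\qquad i=1,\dots,r.
\end{equation}
Then there is a point $c\in(\overline B)^*$ such that $c\equiv b$ and $w$ is trivial on $k(c)$.
\end{lemma}

\begin{proof}
Let $J$ be the set of those $i$ for which $f_i(z)\ne0$. For $i\in J$, one of $f_i(z')$ and $1/f_i(z')$ lies in the valuation ring of $w$. So we can choose $A\subset k'$ and $\tau$ as in Lemma~\ref{eval} such that
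$$ f_i(z')=\epsilon_i\tau^{\alpha_i},\qquad \epsilon_i\in A^\times,\quad\alpha_i\in\mathbb Z^l\qquad(i\in J), $$
with $\alpha_i\in\mathbb N^l$ whenever $f_i(z)\in\OO$. The coordinates are among the $f_i$. Hence all $z'_j$ lie in $A[1/\tau_1\cdots\tau_l]$, and $z'_1,\dots,z'_\nu$ lie in $A$. Put
$$ c=\psi_0(z_1',\dots,z_\nu'). $$
Then $c\equiv b$ by \eqref{same}. The image of $\psi_0$ is a subfield of $\OO$, so $w$ is trivial on $k(c)$.

For $t\in(\mm\setminus\{0\})^l$, the map $\psi_t$ extends to $A[1/\tau_1\cdots\tau_l]$. Put $z(t)=\psi_t(z')\in(F^*)^s$ and $e_i=\psi_0(\epsilon_i)\in\OO^\times$. Since $\Omega/F^*$ is immediate, there are $u_j\in F^*$ with $u_j\in\tau_j(1+\mm_\Omega)$. For $i\notin J$ we have $f_i(z(t))=f_i(z)=0$. For $i\in J$ we have
\begin{equation}\label{monomials}
f_i(z)\in e_iu^{\alpha_i}(1+\mm),\qquad f_i(z(t))\in e_it^{\alpha_i}(1+\mm).
\end{equation}

Let $\Phi(\delta,\sigma)$ be the formula over $\Gamma_F$ which says that the tuple with entries $\delta_i+\alpha_i\cdot\sigma$ for $i\in J$, and $\infty$ for $i\notin J$, lies in $P$. It holds for $\delta^0=(v(e_i))_{i\in J}$ and $\sigma^0=(v(u_j))_{j\le l}$. The coordinates of $\delta^0$ lie in $\Delta$, and hence in an interval $[-\gamma,\gamma]$ with $\gamma\in\Gamma_F$. By Lemma~\ref{oag}, the family
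$$ Y_\rho=\{\delta\in[-\gamma,\gamma]^J:\ \exists\,\sigma_1,\dots,\sigma_l>\rho\ \ \Phi(\delta,\sigma)\} $$
is constant for $\rho\ge\rho_0$, for some $\rho_0\in\Gamma_F$. This remains true in $\Gamma_F^*$. All coordinates of $\sigma^0$ exceed $\rho_0$. Therefore $\delta^0\in Y_\rho^*$ for every $\rho\in\Gamma_F^*$.

Now take any $\rho\in\Gamma_F^*$ with $\rho>\Gamma$. Choose $\sigma_1,\dots,\sigma_l>2\rho$ with $\Phi(\delta^0,\sigma)$. Since $\chi(R_F^\times)=\chi(F^\times)$, there are $t_j\in F^*$ with
$$ v(t_j)=\sigma_j,\qquad\chi^*(t_j)=\chi^*(u_j). $$
The kernel of $\chi$ is open, so $\chi^*$ is trivial on $1+\mm$. By \eqref{monomials}, the values of the $f_i(z(t))$ form a tuple of $P^*$, and $\chi^*(f_i(z(t)))=\chi^*(f_i(z))$ for all $i$. Thus $z(t)\in C^*$.

Every element of $\OO$ has value greater than $-\rho$. So Lemma~\ref{eval} gives $v(z_j(t)-c_j)>\rho$ for $j\le\nu$. As $\rho$ is arbitrarily large, $c$ lies in the closure of $B^*$, which is $(\overline B)^*$.
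\end{proof}

Over the perfect field $E$, the hypothesis of this lemma can always be met, and the point $c$ can be prescribed.

\begin{proposition}\label{key}
Let $B\subset E^\nu$ be existential over $E$. Let $b\in B^*$ and $c\in(E^*)^\nu$. If $b\equiv c$ and $w$ is trivial on $E(c)$, then $c\in(\overline B)^*$.
\end{proposition}

\begin{proof}
We may assume that $B$ is the projection of one basic set $C$. Choose $z\in C^*$ over $b$. By Lemma~\ref{coeff} there is a coefficient field $k\supset E(c)$. Let $\Omega$ be a maximal immediate extension of $(E^*,w)$. It is Henselian and defectless, and it has the value group and residue field of the perfect, equicharacteristic field $(E^*,w)$. So $\Omega$ is tame.

Choose $\xi_1,\dots,\xi_l\in k(z)$ whose values form a maximal rationally independent family in $wk(z)$. Let $L_0\subset L_1$ be the relative algebraic closures of $k(\xi)$ and $k(z)$ in $\Omega$. Both have residue field $k$. By Theorem~\ref{tame}(a), they are tame and $wL_1/wL_0$ is torsion-free. This quotient is also a torsion group, by the choice of $\xi$. Hence $L_1/L_0$ is immediate, and $L_0$ is existentially closed in $L_1$.

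For each $i$ with $f_i(z)\ne0$, choose $a_i\in L_0$ with $w(f_i(z)-a_i)>w(a_i)$. These inequalities, together with the equations $f_i(z)=0$ for the remaining $i$, have a solution $z'\in L_0^s$. It satisfies \eqref{same}. The field $k'=k(\xi,z')$ has transcendence degree $l$ over $k$, rational rank $l$ and residue field $k$. By Theorem~\ref{mono}(a), $w$ is monomializable on it.

Lemma~\ref{shrink} now gives $c'\in(\overline B)^*$ such that $c'\equiv b\equiv c$ and $w$ is trivial on $k(c')$. Since $c\in k^\nu$, the coordinates of $c'-c$ lie in $k(c')\cap\mm=\{0\}$. Thus $c=c'$.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{four}}

\begin{proof}[Proof of Theorem~\ref{main}]
(1)$\Rightarrow$(2). Let $a\in K^n$ lie in the closure of $\pi(B(K))$. For each $\gamma\in\Gamma$ choose $(x_\gamma,y_\gamma)\in B(K)$ with $v(x_\gamma-a)>\gamma$. This defines a point $(x,y)\in B^*$ with coordinates in $K^*$ and $x\equiv a$.

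By Lemma~\ref{lift} there is a point $y'\in(K^*)^m$ such that $y'\equiv y$ and $w$ is trivial on $K(y')$. Since $E/K$ is algebraic, $w$ is trivial on $E(y')$ too. Proposition~\ref{key} gives $(a,y')\in(\overline B)^*$. The coordinates of this point lie in $K^*$, so by \L{}o\'s's theorem $\overline B(K)$ has a point over $a$.

(2)$\Rightarrow$(3). Apply (2) to the closed subset of $E^n\times R_E^m$ given by the equations of $V$.

(3)$\Rightarrow$(1). We use a classical example. Suppose that $K$ is not admissible. Then there are $b_0,\dots,b_m\in K$ which are linearly independent over $K^p$ but not over $\widehat K^p$. Divide a relation by a coefficient of least value and renumber. We get $b_0+\sum_{i\ge1}b_iz_i^p=0$ with $z_i\in\widehat K$ and $v(z_i)\ge0$. The projection of
$$ \{(x,y)\in K\times R^m:\ x=b_0+b_1y_1^p+\dots+b_my_m^p\} $$
has $0$ in its closure but does not contain $0$.
\end{proof}

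\begin{proof}[Proof of Theorem~\ref{four}]
The inclusion $\pi(\overline B)\subset\overline{\pi(B)}$ follows from continuity. Let $a\in\overline{\pi(B)}$. We may assume that $B$ is the projection of one basic set $C$ lying in an algebraic set of dimension at most $d$. As above, choose $(x,y)\in B^*$ with $x\equiv a$, and choose $z\in C^*$ over $(x,y)$. Then $\operatorname{trdeg}(K(z)/K)\le d$.

Suppose first that the residue of $y$ is algebraic over $K$. Then so is the point $y'$ of Lemma~\ref{lift}. Since $K$ is relatively algebraically closed in $K^*$, we get $y'\in K^m$. Now $(x,y)\equiv(a,y')$, and \L{}o\'s's theorem shows that every ball around $(a,y')$ meets $B$. Hence $(a,y')\in\overline B$.

Otherwise some $y_j$ has transcendental residue. Then $w$ is trivial on $K(y_j)$, and $K(z)$ has transcendence degree less than $d$ over this field. By Theorem~\ref{mono}(b) if $d\le4$, and by hypothesis otherwise, the restriction of $w$ to $K(z)$ is monomializable over $K(y_j)$. It is therefore monomializable over $K$.

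By Lemma~\ref{lift}, we may apply Lemma~\ref{shrink} with $F=k=K$, $\Omega=K^*$ and $z'=z$. We obtain $c\in(\overline B)^*$ such that $c\equiv(x,y)$ and $w$ is trivial on $K(c)$. The coordinates of $\pi(c)-a$ lie in $K(c)\cap\mm=\{0\}$. So $\pi(c)=a$, and $a\in\pi(\overline B)$ by \L{}o\'s's theorem.
\end{proof}

\section{Proof of Theorem~\ref{holder}}

We return to an arbitrary ultrafilter and an arbitrary subgroup $\Delta$ as in Section~4. Let $\varpi\in K$ be topologically nilpotent. The first lemma is essentially due to Jahnke--Kartas \cite{JK}.

\begin{lemma}\label{taming}
The field $(E^*,w)$ is tame and its value group is divisible.
\end{lemma}

\begin{proof}
Fix an integer $j\ge1$. The multiples of $v(\varpi)$ are cofinal in $\Gamma_E$, so every element of $\Gamma_E$ is within $jv(\varpi)$ of an element of $j\Gamma_E$. This persists in $\Gamma_E^*$. Hence $\Gamma_E^*/\Delta$ is divisible.

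It remains to show that $(E^*,w)$ is defectless, and we may assume that the characteristic is $p>0$. Suppose that a finite Galois extension has non-trivial defect. The fixed field of a Sylow $p$-subgroup has degree prime to $p$, and so has no defect. Above it, the extension is a tower of cyclic extensions of degree $p$. Thus some finite extension $L$ of $E^*$ has an extension of degree $p$ which is immediate for $w$. It is given by an equation $Y^p-Y=c$.

Let $E'$ be a finite extension of $E$ and $c'\in E'$. Then $c'$ differs from $(c')^{1/p^j}$ by an element of the form $h^p-h$ with $h\in E'$. For large $j$, the value of $(c')^{1/p^j}$ is at least $-v(\varpi)$. So for every $c'\in E'$ there is an $h\in E'$ with $v(c'-h^p+h)\ge-v(\varpi)$. For extensions of a given degree this is a first order statement about $(E,v,\varpi)$, and therefore it holds for $L$.

We may thus assume that $w(c)\ge0$. The reduction of $Y^p-Y-c$ then either has a simple root or is irreducible. In the first case the polynomial has a root in $L$, and in the second case the extension has residue degree $p$. Both cases give a contradiction.
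\end{proof}

Let $k\supset E$ be a coefficient field of $(E^*,w)$, valued by the restriction of $v$. On the Hahn field $H=k((s^{\mathbb Q}))$, let $w$ be the $s$-adic valuation and $v$ its composite with the valuation of $k$. The next lemma is an instance of the known Ax--Kochen--Ershov principle for composite valuations on tame fields; see \cite{JK,KD}. We derive it from Theorem~\ref{tame}.

\begin{lemma}\label{ake}
The structures $(H,w,v)$ and $(E^*,w,v)$ are elementarily equivalent over $k$.
\end{lemma}

\begin{proof}
Consider structures $(L,w,v)$ where $(L,w)$ is tame, $wL$ is non-trivial and divisible, and $v$ refines $w$. Let $\bar v$ be the valuation induced by $v$ on $Lw$. Call an embedding of such structures \emph{good} if it induces an elementary embedding of the valued fields $(Lw,\bar v)$. We claim that good embeddings are elementary.

Let $L\subset L'$ be good, and let $L''$ be an $|L'|^+$-saturated elementary extension of $L$. By saturation, there is an elementary embedding $(L'w,\bar v)\to(L''w,\bar v)$ over $Lw$. There is also an embedding $wL'\to wL''$ over $wL$, since the theory of non-trivial divisible ordered abelian groups is model complete. The group $wL'/wL$ is torsion-free and the field $Lw$ is perfect. By Theorem~\ref{tame}(b), the two embeddings are induced by an embedding $L'\to L''$ over $L$. It preserves $v$, because it preserves $w$ and $\bar v$, and it is good.

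Iterating, we get a chain of good embeddings in which the composite of any two consecutive maps is elementary. Its union is an elementary extension of both $L$ and $L'$. This proves the claim.

Now apply Theorem~\ref{tame}(b) over the field $k$, on which $w$ is trivial. We obtain a good $k$-embedding of $H$ into a sufficiently saturated elementary extension of $(E^*,w,v)$. By the claim it is elementary.
\end{proof}

\begin{proposition}\label{key2}
Let $B\subset E^\nu$ be definable in the valued field $E$. Let $b\in B^*$ and $c\in(E^*)^\nu$. If $b\equiv c$ and $w$ is trivial on $E(c)$, then $c\in(\overline B)^*$.
\end{proposition}

\begin{proof}
Take a coefficient field $k\supset E(c)$ and a formula $\phi$ defining $B$. By Lemma~\ref{ake}, there is a point $b'\in H^\nu$ with $\phi(b')$ and $w(b'-c)>0$. For every integer $j\ge1$, the substitution $s\mapsto s^j$ is an automorphism of $H$ over $k$ that preserves both valuation rings. The images of $b'$ satisfy $\phi$ and converge to $c$ as $j\to\infty$. So $c$ lies in the closure of $\phi(H)$. This is a first order statement over $k$, and Lemma~\ref{ake} transfers it to $E^*$.
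\end{proof}

\begin{proof}[Proof of Theorem~\ref{holder}]
Suppose that for every $N\ge1$ there is a counterexample $\gamma_N$, $(x_N,y_N)$. Take a non-principal ultrafilter on the positive integers, and let $\gamma$ and $(x,y)$ be the classes of these sequences. Let $\Delta$ be the convex subgroup of $\Gamma_E^*$ generated by $\gamma$. It contains $\Gamma_E$, because $\gamma\ge v(\varpi)$. It is proper, because it omits the class of $(N\gamma_N)_N$. We have $x\equiv a$.

By Lemma~\ref{lift} there is a point $y'\in(K^*)^m$ such that $y'\equiv y$ and $w$ is trivial on $K(y')$, and hence on $E(y')$. Then $v(y-y')>\gamma$, and $(a,y')\in(\overline B)^*$ by Proposition~\ref{key2}. By \L{}o\'s's theorem, for some $N$ there is a point $(a,y'_N)\in\overline B(K)$ with $v(y_N-y_N')>\gamma_N$. This is a contradiction.
\end{proof}

\section{\L{}ojasiewicz inequality}

The following is a counterpart of \cite[Proposition~9.1]{N1}. Its hypothesis on zeros concerns $K$-points only.

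\begin{proposition}
Suppose that $K$ is admissible and has a topologically nilpotent element $\varpi$. Let $A\subset R_E^m$ be a closed set and $f,g:A\to E$ continuous functions, all definable in the valued field $E$. If every zero of $g$ in $A(K)$ is a zero of $f$, then there is an integer $M\ge1$ such that
$$ v(g(y))\le M\cdot\max\{v(f(y)),\,v(\varpi)\}\qquad\text{for all }y\in A(K). $$
\end{proposition}

\begin{proof}
The set
$$ B=\{(x,y,z)\in E\times A\times R_E:\ v(g(y))\ge v(x),\ v(z)\ge v(f(y))\} $$
is closed and definable. By hypothesis, every point $(0,y',z')\in B(K)$ has $z'=0$. Let $N$ be given by Theorem~\ref{holder} for the projection to $x$ and for $a=0$.

Take $y\in A(K)$ with $f(y)\ne0$. Let $j\ge1$ be the least integer such that $\gamma:=jv(\varpi)\ge v(f(y))$. Suppose that $v(g(y))\ge(N+1)\gamma$. Then $(\varpi^{j(N+1)},y,\varpi^j)\in B(K)$. The theorem gives a point $(0,y',z')\in B(K)$ with $v(\varpi^j-z')>\gamma$, which is impossible because $z'=0$. Hence $v(g(y))<(N+1)\gamma$. Since $\gamma\le2\max\{v(f(y)),v(\varpi)\}$, we can take $M=2(N+1)$.
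\end{proof}

\section{Imperfect fields with the full closedness property}

We end by showing that imperfection alone does not obstruct the closedness theorem for arbitrary definable sets.

Let $F$ be any Henselian valued field. Order the group $G=\bigoplus_{i\in\mathbb Q}\mathbb Qe_i$ by the sign of the non-zero coefficient with largest index. For $I\subset\mathbb Q$, let $G_I$ be the span of the $e_i$ with $i\in I$. Put
$$ K=\bigcup_{I\text{ finite}}F((s^{G_I})), $$
and give $K$ the composite of the $s$-adic valuation with the valuation of $F$. This field is Henselian, being a directed union of Henselian fields. If $F=\Bbbk((t))$ has characteristic $p$, then $K$ is imperfect, its residue field is $\Bbbk$, and its value group is elementarily equivalent to $\mathbb Z$.

\begin{proposition}
We have $\overline{\pi(B)}=\pi(\overline B)$ for every set $B\subset K^n\times R^m$ definable in this valued field $K$.
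\end{proposition}

\begin{proof}
Let $a\in\overline{\pi(B)}$. Choose $i_0\in\mathbb Q$ such that all exponents occurring in $a$ and in the parameters of $B$ lie in $G_0:=G_{(-\infty,i_0]}$. Take $(x,y)\in B$ such that all exponents occurring in $x-a$ exceed $G_0$. The exponents occurring in $y$ are non-negative. So $y=y_0+y_1$, where the exponents of $y_0$ lie in $G_0$ and those of $y_1$ exceed $G_0$.

For $j\ge1$, consider the order automorphism of $\mathbb Q$ which fixes $(-\infty,i_0]$ pointwise and sends $i>i_0$ to $i_0+j(i-i_0)$. It induces an automorphism $\sigma_j$ of the valued field $K$ which fixes $a$ and $y_0$ and preserves $B$. Only finitely many indices occur in $(x,y)$. Hence the points $\sigma_j(x,y)\in B$ converge to $(a,y_0)$, and $(a,y_0)\in\overline B$.
\end{proof}

\end{document}
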